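\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbf b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{\textbf{Sharp Ranges of Exponents for Multilinear\\ Singular Integrals with Fractional Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

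\begin{abstract}
We study $(n-1)$-linear singular integrals on $\R^d$ whose multiplier is singular along, and invariant under, a non-degenerate subspace of dimension $m<dn/2$. When $d\le2$ or $d\mid m$, we prove $L^{p_1}\times\dots\times L^{p_{n-1}}\to L^q$ bounds in a range that is sharp, up to its boundary, for generic subspaces. For $d\mid m$ this range is $1<p_j\le\infty$, $0<1/q<n-m/d$. In every dimension we reach the sharp threshold $1/q<n-m/d$ for generic subspaces of large enough rank $m/d<n/2$. In the fractional rank cases treated by Zhang \cite{Z}, the previous bounds required $1/q<2$.
\end{abstract}

\section{Introduction}
Let $n\ge3$ and $\Gamma_0:=\{\xi\in(\R^d)^n:\xi_1+\dots+\xi_n=0\}$. Fix a subspace $\Gamma\subset\Gamma_0$ of dimension $m\ge1$ whose rank $k:=m/d$ is less than $n/2$.

\begin{definition}
Suppose that $\mathfrak m:\Gamma_0\to\mathbb C$ obeys $|\nabla^s\mathfrak m(\xi)|\lesssim\dist(\xi,\Gamma)^{-s}$ up to a sufficiently large order $s$. Put
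\[
T_{\mathfrak m}(f_1,\dots,f_{n-1})(x):=\int_{\Gamma_0}\mathfrak m(\xi)\prod_{j<n}\widehat{f_j}(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\xi_1\cdots d\xi_{n-1}.
\]
We call $T_{\mathfrak m}$ a singular integral if $\mathfrak m$ is invariant under translations by $\Gamma$.
\end{definition}

The singular integrals are the operators $\int\prod_{j<n}f_j(x+\mathfrak L_jt)K(t)\,dt$ with linear maps $\mathfrak L_j$ and a Calder\'on--Zygmund kernel $K$ on $\R^{d(n-1)-m}$. All the examples in \cite{Z} are of this kind. We ask when
\begin{equation}\label{main}
\|T_{\mathfrak m}(f_1,\dots,f_{n-1})\|_q\lesssim\prod_{j<n}\|f_j\|_{p_j}
\end{equation}
holds for Schwartz functions. Throughout, $1<p_j\le\infty$ and $1/q=\sum_{j<n}1/p_j>0$.

Lacey and Thiele \cite{LT} proved \eqref{main} for the bilinear Hilbert transform when $q>2/3$. For $d=1$, Muscalu, Tao and Thiele \cite{MTT} treated all $k<n/2$, in a range contained in $1/q<n-k-\frac12$. Fractional rank was introduced by Demeter, Pramanik and Thiele \cite{DPT}. Zhang \cite{Z} enlarged their range and reached ranks above $(n-1)/2$. His theorem requires $1/q<n-2\lceil k\rceil+1$ when $\lceil k\rceil<n/2$, and $1/q<2$ otherwise, among other conditions.

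For general symbols the threshold $2/3$ cannot be lowered \cite{La,CDO}; see \cite{DP} for the endpoint. Very recently, Alves and Grafakos \cite{AG} used the kernel structure to bound the symmetric bilinear Hilbert transform for all $q>1/2$; see also \cite{BHT}. Here we obtain the corresponding ranges in higher and fractional rank.

Write $\pi_j\xi=\xi_j$ and $\pi_B\xi=(\xi_j)_{j\in B}$. As in \cite{Z}, a property is \emph{generic} if it holds for the span of almost every $m$-tuple in $\Gamma_0$. We work in three cases, which correspond to those of \cite{Z}.

\begin{definition}\label{cases}
We always assume the Type I condition: $\pi_B$ is injective on $\Gamma$ whenever $\#B=\lceil k\rceil$. We also assume one of the following.
\begin{enumerate}
\item[(i)] $\lceil k\rceil<n/2$.
\item[(ii)] $k\le(n-1)/2$ and $\lceil k\rceil=n/2$, and the Type II condition holds: if $\{j\},B_1,B_2$ are disjoint and $\#B_1=\#B_2=n/2-1$, then the equations $\xi^1_j=\xi^2_j$, $\pi_{B_1}\xi^1=0$, $\pi_{B_2}\xi^2=0$ have only the zero solution in $\Gamma^2$.
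\item[(iii)] $k>(n-1)/2$, $n\ge24d$, and $\Gamma$ is generic.
\end{enumerate}
\end{definition}

Cases (i) and (ii) are exactly the hypotheses of \cite{Z}, where they are shown to be generic. In (iii) we use the condition of Lemma \ref{longchain}. It replaces the large rank condition of \cite{Z}, which is proved there to be generic for $n>10d^3$.

\begin{definition}
Let $\cP$ be the polytope of all $\alpha\in[0,1]^n$ such that
\begin{equation}\label{poly}
\dim V\le\sum_j\alpha_j\dim\pi_jV\qquad\text{for all subspaces }V\subset\Gamma.
\end{equation}
A point $\alpha\in\cP$ is basic if each $\alpha_j\in\{0\}\cup[\frac12,1]$. In case (iii) we also require that at most two $\alpha_j$ vanish.
\end{definition}

\begin{theorem}\label{thm}
Let $\Gamma$ be as in Definition \ref{cases}, and let $T_{\mathfrak m}$ be a singular integral. Then \eqref{main} holds for all $q>1/2$. More generally, it holds if some convex combination $\alpha$ of basic points satisfies $1/p_j<1-\alpha_j$ for every $j<n$ with $p_j<\infty$.
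\end{theorem}

Put $\Gamma':=\Gamma\cap\{\xi_n=0\}$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm} on $\Gamma$ and $T_{\mathfrak m}$, each of the following implies \eqref{main}.
\begin{enumerate}
\item[(a)] $\lceil k\rceil<n/2$ and $1/q<n-\lceil k\rceil$.
\item[(b)] $d\le2$, and $\dim V<\sum_{j<n}(1-1/p_j)\dim\pi_jV$ for all nonzero subspaces $V\subset\Gamma'$.
\item[(c)] $\Gamma$ is generic, $k\ge2d-2$, the $p_j$ are equal, and $1/q<n-k$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{sharp}
For generic $\Gamma$, if \eqref{main} holds for all singular integrals, then
\[
\dim V\le\sum_{j<n}(1-1/p_j)\dim\pi_jV\qquad\text{for all subspaces }V\subset\Gamma'.
\]
In particular, $1/q\le n-k$.
\end{proposition}

\begin{remark}
Thus, for generic $\Gamma$, the range is determined up to its boundary when $d\mid m$ or $d\le2$, and the threshold in (c) is optimal. In all three cases our range strictly contains that of \cite{Z}. The invariance of $\mathfrak m$, which \cite{Z} does not assume, cannot be dropped, by the counterexamples quoted above.
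\end{remark}

\begin{example}
Let $d=1$. For $n=3$ we get $q>1/2$ for all non-degenerate bilinear Hilbert transforms. The operator $\int_{\R^2}\prod_{j=1}^4f_j(x+jt_1+j^2t_2)K(t)\,dt$ has $n=5$ and $k=2$. It is bounded for all $q>1/3$, whereas \cite{MTT} needs $q>2/5$.
\end{example}

\begin{example}
In case (ii) with $(n,d,m)=(4,2,3)$, we remove the conditions $1/p_i+1/p_j<3/2$ of \cite{Z}. For $(n,d,m)=(6,2,5)$ and generic $\Gamma$, the threshold moves from $1/q<2$ to $1/q<7/2$.
\end{example}

The proof splits the inputs that are close to $L^1$ into parts that are spread out inside Bohr sets. The removal of dense pieces with increasing thresholds, its combination with autocorrelation moments and a Rademacher--Menshov decomposition, and the use of an averaging identity follow the scheme of \cite{AG}. The Bohr sets come from the method of Kelley and Meka \cite{KM,BS}.

The main new step is a time-frequency analysis modulo the frequencies of a Bohr set, with no exponential loss in its rank. It uses extremal windows, as in Ball's argument for Brascamp--Lieb inequalities \cite{Ba}, and a convexity argument for counting vector trees. The underlying injections are those of \cite{DPT,Z}.

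\paragraph{Outline of the Paper.}
\begin{itemize}
\item Section \ref{S2} contains the linear algebra and deduces Corollary \ref{cor}.
\item Sections \ref{S3} and \ref{S4} reduce Theorem \ref{thm} to an estimate for spread functions.
\item Sections \ref{S5} and \ref{S6} construct and count trees.
\item Section \ref{S7} completes the proof of Theorem \ref{thm}.
\item Section \ref{S8} proves Proposition \ref{sharp}, and Section \ref{S9} lists what is left open.
\end{itemize}

\paragraph{Notations and Conventions.}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$ and $e_\xi(x)=e^{2\pi i\xi\cdot x}$. For real $s$, $\|s\|$ is the distance to $\mathbb Z$.
\item A cube $Q$ has side $\ell=\ell(Q)$ and dyadic parent $\widehat Q$. We write $\av g_Q$ for the average, $\av g_{r,Q}$ for the normalized $L^r$ norm, and $\|g\|_Q=\av g_{2,Q}$.
\item Constants may depend on $\Gamma$ and the exponents. When a large parameter $R$ is present, $Y\lessapprox Y'$ means $Y\le\exp(C\log^2R)\,Y'$.
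\end{itemize}

\section{About the Conditions on $\Gamma$}\label{S2}
Let $X:=\Gamma^\perp\subset(\R^d)^n$ and $D:=\dim X$. The space $X$ contains the diagonal. Hence the $j$-th copy of $\R^d$ embeds in $X^*=(\R^d)^n/\Gamma$; call its image $H_j$.

\begin{lemma}\label{BL}
A point $\alpha\in[0,1]^n$ lies in $\cP$ if and only if
\begin{equation}\label{dualpoly}
\sum_j(1-\alpha_j)\dim(H_j\cap U)\le\dim U\qquad\text{for all subspaces }U\subset X^*.
\end{equation}
For such $\alpha$,
\begin{align}
\ell^{-D}\int_{X\cap Q^n}\prod_j|g_j(x_j)|\,dx&\lesssim\prod_j\av{g_j}_{1/(1-\alpha_j),Q},\label{BLx}\\
\int_{(\R^d)^n}(1+\dist(\omega,\Gamma))^{-D-1}\prod_j|g_j(\omega_j)|\,d\omega&\lesssim\prod_j\|g_j\|_{1/\alpha_j}.\label{BLf}
\end{align}
\end{lemma}
\begin{proof}
Given $U$, let $V_j\subset\R^d$ correspond to $H_j\cap U$, and let $V=\Gamma\cap\bigoplus V_j$. Then $\dim U\ge\sum\dim V_j-\dim V$, so \eqref{poly} implies \eqref{dualpoly}. For the converse, take $U$ to be the image of $\bigoplus\pi_jV$.

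By \cite{BCCT}, \eqref{dualpoly} is the criterion for the local inequality \eqref{BLx}. By the same paper, \eqref{poly} is the criterion for $\int_\Gamma\prod|g_j\circ\pi_j|\lesssim\prod\|g_j\|_{\ell^{1/\alpha_j}(L^\infty)}$. To get \eqref{BLf}, replace each $|g_j|$ by its averages on unit cubes, and integrate over the translates of $\Gamma$.
\end{proof}

\begin{definition}
Let $B_1,G_1,B_2,\dots,G_{L-1},B_L\subset[n]$. A sequence of $n$-tuples $\xi^1,\dots,\xi^L$ is glued if $\xi^\nu_j=\xi^{\nu+1}_j$ for $j\in G_\nu$. Its slots are the entries $\xi^\nu_j$ with $j\in B_\nu$. The sets form a chain if every glued sequence in $\Gamma$ is determined by its slots. A slot is redundant if this remains true without it. The weights of the chain are
\[
\gamma_j:=L^{-1}\big(\#\{\nu:j\in B_\nu\}+\#\{\nu:j\in G_\nu\}\big).
\]
\end{definition}

Counting dimensions in $V^L$ shows that the weights satisfy \eqref{poly}. Each redundant slot is a linear function of the other slots. A generic linear combination of these relations gives $d\times d$ matrices $c_\sigma$, invertible at all redundant slots, such that
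\begin{equation}\label{rel}
\sum_{\text{slots }\sigma}c_\sigma\xi_\sigma=0\qquad\text{for all glued sequences in }\Gamma.
\end{equation}

In case (i), a single set $B$ with $\#B\ge\lceil k\rceil$ is a chain, and all its slots are redundant if $\#B>\lceil k\rceil$. In case (ii), any partition $B_1,\{j\},B_2$ of $[n]$ with $\#B_1=n/2$ is a chain, and the slots of $B_1$ are redundant.

\begin{lemma}\label{longchain}
In case (iii) there is a chain of length $4d$ with $\sum\gamma_j=k+\frac1{4d}<\frac n2$ and the following properties. Some index has weight $0$. Some index lies in every $B_\nu$ and in no $G_\nu$, and all its slots are redundant. The same holds after any permutation of $[n]$.
\end{lemma}
\begin{proof}
Write $m=dl+r$ with $0\le r<d$, and let $L=4d$. Put $B_\nu=B\cup F_\nu$, where $B$, the $F_\nu$ and the $G_\nu$ are pairwise disjoint, with
\[
\#B=l-2,\qquad\#G_\nu=\#F_1=2,\qquad\#F_\nu=\lfloor\nu r/d\rfloor-\lfloor(\nu-1)r/d\rfloor\quad(\nu\ge2).
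\]
Add one extra index to $F_L$. The total weight is $k+1/L$. We have used $l+8d+4r-1<n$ indices, so the corresponding maps $\pi_j:\R^m\to\R^d$ can be chosen freely. Choose them generically, in the order $B,F_1,G_1,F_2,\dots$

Delete one slot $\xi_i^{\nu_0}$ with $i\in B$, and ignore the extra index for now. Let $Y_\nu$ be the space of glued sequences $\xi^1,\dots,\xi^\nu$ in $\Gamma$ whose remaining slots vanish. We claim that $Y_\nu$ embeds in $\Gamma$ through $\xi^\nu$, and that
\[
\dim Y_\nu=(\nu r\bmod d)+d\,1_{\nu\ge\nu_0}<2d.
\]
This is clear for $\nu=1$. A generic $\pi_{G_\nu}$ is injective on the image of $Y_\nu$. It also maps onto $\R^{2d}$ the space of $\xi^{\nu+1}$ with vanishing $B$-slots, whose dimension is $2d+r+d\,1_{\nu+1=\nu_0}$. Then $F_{\nu+1}$ lowers the dimension by $d\,\#F_{\nu+1}$, and the claim follows. Thus $\dim Y_L=d$, and the extra index leaves only the zero solution.
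\end{proof}

In each case, averaging the weights over permutations gives a constant vector with entries $\gamma_*\in(0,\frac12)$. Here we take $\#B=\lceil k\rceil$ in case (i), and delete one redundant slot in case (ii). In particular $[\gamma_*,1]^n\subset\cP$. Note also that $\lceil k\rceil\le n-2$ in all cases.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The $0$--$1$ vectors with at least $\lceil k\rceil$ ones are basic. Their convex hull is $\{\alpha\in[0,1]^n:\sum\alpha_j\ge\lceil k\rceil\}$. Take $\alpha_n=1$, and $\alpha_j$ slightly below $1-1/p_j$ for $j<n$.

(b) The same $\alpha$ lies in $\cP$, since $\dim V=\dim\pi_nV+\dim(V\cap\Gamma')$. Case (iii) does not occur for $d\le2$, so it suffices to show that the vertices of $\cP$ are half-integral. For $d=1$, $\cP$ is the polytope in (a). For $d=2$, \eqref{dualpoly} says that $1-\alpha$ lies in the fractional matroid matching polytope of the planes $H_j$ (compare \cite{FSG}). The vertices of that polytope are half-integral \cite{VV,GP}.

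(c) By (a) we may assume $m=dl+r$ with $0<r<d$. Put $b=2d-r\le l+1$. Let $\alpha$ have $b$ entries $1-1/d$, then $l+2-b$ entries $1$, and zeros elsewhere. Its sum is $k$.

Over $\mathbb C$, the failure of \eqref{poly} is a Zariski closed condition on the $l+2<n$ relevant maps $\pi_j$, because Grassmannians are projective. So $\alpha\in\cP$ generically, once we have one example. Take the direct sum of $l+2-b$ full blocks $\mathbb C^d$ and $b$ copies of $\{v\in\mathbb C^d:\sum v_i=0\}$. Send the coordinates of the $s$-th copy to the blocks $s+1,\dots,s+d$ modulo $b$. Each summand satisfies \eqref{poly}, since any $d-1$ coordinates determine $v$. Filtering $V$ by the summands shows that the direct sum does too.

In cases (i) and (ii), average the permutations of $\alpha$ that have last entry $1$. This gives $(\frac{k-1}{n-1},\dots,\frac{k-1}{n-1},1)$, as required. In case (iii), first average to get the basic point $(0,0,\frac{k-1}{n-3},\dots,\frac{k-1}{n-3},1)$, and then average its permutations in the same way.
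\end{proof}

\section{Discretization}\label{S3}
Let $X_j:=X\cap\{x_j=0\}$. For a dyadic cube $Q$ with center $c$, consider
\[
\Lambda_Q(g):=\ell^{-D}\int_XK_Q\Big(\frac{x-(c,\dots,c)}\ell\Big)\prod_jg_j(x_j)\,dx.
\]
Here $\|K_Q\|_{C^{2D+4}}\le1$, the kernel $K_Q$ is supported in $\{|x|_\infty\le\frac14\}$, and it has integral zero on every translate of every $X_j$. Only finitely many $K_Q$ are nonzero, and we only consider cubes from finitely many generations.

It suffices to bound the operators dual to $\sum_Q|Q|\Lambda_Q$. To see this, note that the kernel of $T_{\mathfrak m}$ lives on the quotient of $X$ by the diagonal. By Fatou's lemma we may keep finitely many Littlewood--Paley pieces. Write each piece as $\Delta^nK'$, and cut the rapidly decaying function $K'$ into dyadic shells. This gives a geometrically convergent series of kernels $\sum_\ell\Delta^n\psi_\ell$, where $\psi_\ell$ is a compactly supported bump at scale $\ell$.

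Each $X_j$ is a complement of the diagonal, so $\Delta$ lifts to an operator $\Delta_j$ along $X_j$. If $(\varphi_z)$ is a partition of unity in $x_n$ at scale $\ell$, then
\[
\Delta^n\psi_\ell=\sum_z\Delta_1\cdots\Delta_n(\psi_\ell\varphi_z).
\]
Each term has the required cancellation. It is supported in $(\frac12Q)^n$ for a cube $Q$ of comparable size in one of $3^d$ shifted dyadic grids. This proves the reduction.

Integration by parts gives, for every $\omega\in(\R^d)^n$,
\begin{equation}\label{decay}
|\Lambda_Q(u)|\lesssim(1+\ell\dist(\omega,\Gamma))^{-2D-4}\prod_j\max_{s\le2D+4}\ell^s\|\nabla^s(e_{-\omega_j}u_j)\|_\infty.
\end{equation}
Let $|\zeta|_j$ be the norm of $\zeta$ as a functional on $X_j$. If $u_i=e_{\zeta_i}$ on $\frac12Q$ for all $i\ne j$, then integrating first along $X_j$ gives
\begin{equation}\label{cancel}
|\Lambda_Q(u)|\lesssim\mathfrak g_Q(\zeta)\|u_j\|_Q,\qquad\mathfrak g_Q(\zeta):=\sum_i\min\big(\ell|\zeta|_i,(\ell|\zeta|_i)^{-1}\big).
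\end{equation}

We express local estimates through medians. For numbers $a_Q\ge0$, let $\med_P(a)$ be the least $B$ such that $\sum_{Q\subset P}a_Q1_Q\le B$ on at least half of $P$. The next lemma is a standard stopping time argument.

\begin{lemma}\label{med}
For every family $\cT$ of cubes,
\begin{equation}\label{sparse}
\sum_{Q\in\cT}|Q|a_Q\le2\int\sup_{P\in\cT}\med_P(a)1_P.
\end{equation}
Moreover, suppose that $a_Q\le\int a_Q^\nu\,d\nu$, and that
\[
\int\sup\{\med_P(a^\nu):x\in P\subset Q_0,\ a^\nu_P\ne0\}\,d\nu\le B
\]
for all $x$ in a set $G\subset Q_0$ with $|G|\ge\frac34|Q_0|$. Then $\med_{Q_0}(a)\le8B$.
\end{lemma}
\begin{proof}
For a maximal $P\in\cT$, take the maximal $P'\in\cT$ inside $P$ with $\sum_{P'\subset Q\subset P}a_Q>\med_P(a)$. They cover at most half of $P$. The cubes of $\cT$ in $P$ that lie in no $P'$ contribute at most $|P|\med_P(a)$. Iterating gives \eqref{sparse}.

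For the second claim let $\cT$ consist of the cubes in $Q_0$ that meet $G$. The smallest cube of $\cT$ containing a given point also contains a point of $G$. So applying \eqref{sparse} to each $a^\nu$ gives $\sum_\cT|Q|a_Q\le2B|Q_0|$. Now use Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{local}
Let $\alpha$ be basic, $|f_j|\le1$, and $0<\delta,\varepsilon\le1$. Then
\[
\med_{Q_0}|\Lambda_Q(f)|\lesssim_\varepsilon\delta^{-\varepsilon}\prod_j(\av{|f_j|}_{Q_0}+\delta)^{1-\alpha_j}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm} from Proposition \ref{local}]
By taking geometric means, the proposition extends to convex combinations $\alpha$ of basic points. For each $j$, let either $0<1/r_j<\beta_j<1-\alpha_j$, or $1/r_j=\beta_j=0$. Taking $\delta$ to be the least $\av{|f_j|}_{Q_0}$ with $\beta_j>0$, we bound the median by $C\prod\av{|f_j|}_{Q_0}^{\beta_j}$.

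For general $f_j$ with $\av{f_j}_{r_j,Q_0}=1$ and $r_j<\infty$, write $f_j=\sum_{u\ge0}2^uf_{j,u}$ with $|f_{j,u}|\le1$ and $\av{|f_{j,u}|}_{Q_0}\lesssim2^{-ur_j}$. Off a small subset of $Q_0$, the local maximal functions of all the $f_{j,u}$ are $O(2^{-u(r_j-\varepsilon)})$. Since $\beta_jr_j>1$, Lemma \ref{med} gives $\med_{Q_0}|\Lambda_Q(f)|\lesssim\prod\av{f_j}_{r_j,Q_0}$. Hence, for every $\cT$,
\begin{equation}\label{dom}
\sum_{Q\in\cT}|Q||\Lambda_Q(f)|\lesssim\int\sup_{Q\in\cT}1_Q\prod_j\av{f_j}_{r_j,Q}.
\end{equation}

Let $q\le1$. Take $r_n=\infty$, and for $j<n$ take $r_j<p_j$ or $r_j=p_j=\infty$. Group the cubes according to $\prod_{j<n}\av{f_j}_{r_j,Q}\sim2^u$, and let $O_u$ be the union of the $u$-th group. By \eqref{dom}, this group contributes a function supported in $O_u$ with $L^1$ norm $O(2^u|O_u|)$. So the $q$-th power of the $L^q$ norm of the sum is at most $C\sum_u2^{uq}|O_u|$. The maximal theorem now gives \eqref{main}.

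The $0$--$1$ vectors with two zeros are basic, so every $\alpha\in[0,1]^n$ with $\sum(1-\alpha_j)=2$ is allowed. This covers $\frac12<q\le1$. For $q>1$ it lets us also take $r_n<q'$, and then \eqref{dom} and H\"older's inequality give \eqref{main}.
\end{proof}

From now on we fix a basic point $\alpha$ and put $A:=\{i:\alpha_i=0\}$. Taking $V=\Gamma$ in \eqref{poly} shows that $\#A\le n-\lceil k\rceil$.

\section{Removing Dense Bohr Cells}\label{S4}
\begin{definition}
An $R$-cell is a set $\cC=\{x\in\R^d:\|\theta_\nu\cdot x-z_\nu\|\le\rho\text{ for all }\nu\}$ given by at most $R$ frequencies $\theta_\nu$. Replacing $\rho$ by $\rho+e^{-R}$ gives $\cC^+$. A function $f$ is $(v,R)$-spread on $Q$ if
\begin{equation}\label{spread}
\int_{Q\cap\cC}|f|\le v|Q\cap\cC^+|+e^{-R}|Q|\qquad\text{for all $R$-cells }\cC.
\end{equation}
\end{definition}

Suppose that $|f_j|\le1$ for all $j$. For $i\in A$, let $f_i$ be supported in an $R$-cell $\cC_i$, and let $v_i\ge e^{-R}$. Put
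\[
\Phi_Q:=\prod_{i\in A}\av{|f_i|+v_i1_{\cC_i^+}+e^{-R}}_Q\prod_{j\notin A}\av{|f_j|+e^{-R}}_Q^{1-\alpha_j}.
\]
Let $R'=R^{C_1}$, where $C_1$ is a large constant. For each $i\in A$, visit the cubes $Q\subset Q_0$ from the top down. As long as the current function is not $(v_i,R')$-spread on $Q$, pick a cell $\cC$ that shows this and remove the restriction to $Q\cap\cC$. Call what is removed a \emph{piece}. This terminates, since each piece has mass at least $e^{-R'}|Q|$. Let $f_{i,Q}$ be what is left on $Q$ after the visit. For $j\notin A$ put $f_{j,Q}=f_j$.

\begin{proposition}\label{core}
If $C_1$ and then $R$ are large enough, then $\med_{Q_0}|\Lambda_Q(f_{1,Q},\dots,f_{n,Q})|\lessapprox\Phi_{Q_0}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{local} from Proposition \ref{core}]
We may assume that $\delta$ is small and $1/\varepsilon$ is an integer. We claim that
\begin{equation}\label{ind}
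\med_{Q_0}|\Lambda_Q(f)|\lessapprox\delta^{-n\varepsilon}\Phi_{Q_0}
\end{equation}
for all $R\ge\log(1/\delta)$ and $v_i\in\{\delta,\delta^{1-\varepsilon},\dots,1\}$. The case $\cC_i=\R^d$, $v_i=\delta$, $R=\log(1/\delta)$ gives the proposition, since $\varepsilon$ is arbitrary.

We use downward induction on $(v_i)$, which has at most $n/\varepsilon$ steps. Run the removal with thresholds $\delta^{-\varepsilon}v_i$. Nothing is removed from $f_i$ if $v_i=1$. On $Q$, the function $f_{i,Q}$ is $f_i$ minus the pieces removed at cubes containing $Q$. So $\Lambda_Q(f)$ differs from $\Lambda_Q(f_{1,Q},\dots,f_{n,Q})$ by a signed sum of terms in which some $f_i$ are replaced by pieces. The induction hypothesis, with $R'$ in place of $R$, applies to each of these terms.

If a piece $h$ of $f_i$ is removed at $P$ with cell $\cC$, put $\phi_h=|h|+\delta^{-\varepsilon}v_i1_{\cC^+}+e^{-R'}$. The failure of \eqref{spread} gives $\int_P\phi_h\le2\int|h|$. Since $e^{-R'}\le\phi_h\le3$, its dyadic maximal function in $P$ has integral $O(R'\int|h|)$. So the sum of these maximal functions over all pieces of $f_i$ is $O(R'\av{|f_i|}_{Q_0})$ off a small set. The factors belonging to the original functions are controlled by the weak type $(1,1)$ inequality. Lemma \ref{med} and Proposition \ref{core} now give \eqref{ind}.
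\end{proof}

We need two properties of the functions $f_{i,Q}$. The first is a variant of the Kelley--Meka density increment \cite{KM,BS}, which rests on \cite{CS,Sa}. We identify $Q$ with the torus of measure one, and write $g\circ h(t)=\int\overline{g(x)}h(x+t)\,dx$.

\begin{lemma}\label{KM}
Let $p$ be a large integer, $R'\ge p^{20}$ and $v\ge e^{-p}$. Let $0\le f\le1$ be $(v,R')$-spread on $Q$. If $e^{-p}\le W\le e^p$ and $|g|\le fW^{1/2}$, then $\|g\circ g\|_p\le24v\int fW$.
\end{lemma}
\begin{proof}
We have $\|g\circ g\|_\infty\le\int fW$ and $\|g\circ g\|_1\le\int f\int fW$. This settles the case $\int f\le e^{-p^2}$. Otherwise put $G=e^{-p}fW\le1$. By the AM--GM inequality, it suffices to rule out $\lambda:=\|G\circ f\|_p>24v\int G$. Suppose this holds, and let $S=\{G\circ f\ge\lambda/2\}$.

For independent uniform $x_1,\dots,x_p$, put $u_1=\prod G(x_i+\cdot)$ and $u_2=\prod f(x_i+\cdot)$. The expectation of $u_1\circ u_2$ is $(G\circ f)^p$. So for some choice we have $\int(1-2\cdot1_{S^c})\,u_1\circ u_2\ge\lambda^p/2$. Normalizing $u_1,u_2$ gives probability densities $\mu_1,\mu_2\le e^s$, where $s=4p^3$. Put
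\[
h=1_S*\mu_1,\qquad F(t)=\int h(y+t)\mu_2(y)\,dy.
\]
Then $F(0)\ge\frac12$ and $\sum|\widehat F|\le e^s$.

Sample $N=Cs^3$ points $y_i$ from $\mu_1$. By the Marcinkiewicz--Zygmund inequality, with probability at least $\frac12$,
\[
\Big\|h-N^{-1}\sum_i1_S(\cdot-y_i)\Big\|_s\le\frac1{200s}.
\]
Such samples form a set of Lebesgue measure at least $e^{-sN}/2$. Hence there are $(y_i)$ and a set $T$ with $|T|\ge e^{-sN}/2$ such that $(y_i+t)_i$ is such a sample for all $t\in T$. By H\"older's inequality, $\|F(\cdot+t)-F\|_\infty\le1/(30s)$ for $t\in T-T$. Let $\mu_T=1_T/|T|$. Then $F'=F*(\mu_T\circ\mu_T)^{*s}$ is within $\frac1{30}$ of $F$.

The frequencies with $|\widehat{\mu_T}|<\frac12$ contribute at most $e^s4^{-s}$ to $F'$. By Chang's lemma \cite{Ch}, the others are $\{0,\pm1\}$-combinations of $O(\log(2/|T|))=O(s^4)$ frequencies. So $F\ge\frac14$ on the Bohr set $B$ with these frequencies and any radius in $[\frac12e^{-2s},e^{-2s}]$. Since $|B|\ge e^{-Cs^5}$, we can choose the radius by pigeonholing so that $|B^+|\le2|B|$.

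Now $S$ has density at least $\frac14$ on some translate of $B$. Therefore $f$ has average at least $\lambda/(8\int G)>3v$ on some translate of $B$. This contradicts \eqref{spread}.
\end{proof}

The second property concerns the dependence on $Q$. Fix a top cube $Q_1$. A \emph{region} is a family of its subcubes that is closed under taking ancestors in $Q_1$. The \emph{leaves} of a region are the maximal dyadic subcubes of $Q_1$ not in it.

\begin{definition}
A family $(g_Q)$ is $\tau$-layered if there are finitely many functions $g_I$ and regions $\cT_I$ such that each $g_Q$ is, on $Q$, a sum of at most $\tau$ of the $g_I$ with $Q\in\cT_I$. Its mass is $\sum_I\|g_I\|_{Q_1}^2$.
\end{definition}

\begin{lemma}\label{layers}
Let $Q_1\subset Q_0$ and $i\in A$. After setting $f_{i,Q}=0$ on the cubes inside a set of measure at most $|Q_1|/(10n)$, the family $(f_{i,Q})$ is $\tau$-layered with $\tau\lesssim R'$. Moreover $\sum_I|g_I|\le\tau|f_i|$, and $g_I$ is bounded by $1$ and is $(v_i,R')$-spread on all cubes of $\cT_I$.
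\end{lemma}
\begin{proof}
Let $s(Q)$ count the cubes $P$ with $Q\subset P\subsetneq Q_1$ at which a removal occurs. All such cubes have total measure at most $e^{R'}|Q_1|$. So we may discard the $Q$ with $s(Q)\ge2^{\tau-2}$.

Let $f^s$ be $f_{i,Q_1}$ minus the pieces removed at cubes $P\subsetneq Q_1$ with $s(P)\le s$. Then $f_{i,Q}=f^{s(Q)}$ on $Q$. For each dyadic interval of integers $I=(s_1,s_2]\subset(0,2^{\tau-2}]$, take $g_I=f^{s_1}-f^{s_2}$ and $\cT_I=\{Q:s(Q)\le s_1\}$. Add $f^{2^{\tau-2}}$ as a last layer, whose region consists of all the remaining cubes.
\end{proof}

\section{Trees and Their Majorants}\label{S5}
Fix a smooth $\phi$ supported in $[-\frac14,\frac14]^d$ with $\phi(0)=1$. When a cube $Q$ is understood, we normalize Lebesgue measure in frequency by the factor $\ell^d$. Put
\[
\Pi_\omega g:=(g1_Q)*\big(\ell^{-d}\phi(\cdot/\ell)e_\omega\big),\qquad
S(g,\omega)^2:=\int\frac{|\av{ge_{-\zeta}}_Q|^2}{(1+\ell|\zeta-\omega|)^{d+3}}\,d\zeta.
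\]
Then $\int\Pi_\omega g\,d\omega=g1_Q$, and $\Pi_\omega e_\zeta$ is a multiple of $e_\zeta$ on $\frac12Q$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{Sfacts}
\ell^s\|\nabla^s(e_{-\omega}\Pi_\omega g)\|_\infty\lesssim_sS(g,\omega),\qquad
\Big\|\int_\Omega\Pi_\omega g\,d\omega\Big\|_Q^2\lesssim\int_\Omega S(g,\omega)^2d\omega\lesssim\|g\|_Q^2.
\end{equation}
Let $\mathbb E_s$ average over the descendants of $Q$ of depth $s$, and let $\mathbb D_s=\mathbb E_{s+1}-\mathbb E_s$. For $\rho\ge1$,
\begin{equation}\label{lac}
\int_{|\omega-\zeta|_\infty\le2\rho/\ell}S\big(g-\av{ge_{-\zeta}}_Qe_\zeta,\omega\big)^2d\omega\lesssim\sum_{s\ge0}\min(1,\rho2^{-s})\|\mathbb D_s(ge_{-\zeta})\|_Q^2.
\end{equation}
For $2^s\le\rho$ this follows from orthogonality. For $2^s>\rho$, use the Poincar\'e bound $\|\mathbb D_sh\|_{\dot H^{-1}}\lesssim2^{-s}\ell\|\mathbb D_sh\|_2$ and Cauchy--Schwarz in $s$.

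We also need a simple form of almost orthogonality. Consider pairs $(\zeta,P)$ whose cubes have overlap at most $M'$. Suppose that $|\zeta-\zeta'|\ge M'/\ell(P)$ for distinct pairs with $P\subset P'$. The inner product of $e_\zeta1_P$ and $e_{\zeta'}1_{P'}$ is then $O(|P\cap P'|/M')$, so
\begin{equation}\label{orth}
\Big\|\sum c_{\zeta,P}\,e_\zeta1_P\Big\|_2^2\lesssim\sum|c_{\zeta,P}|^2|P|.
\end{equation}

\paragraph{Frequency neighborhoods.}
Only finitely many linear maps attached to $\Gamma$ and its chains occur below. Fix a finite set of reals containing all their entries. Let $\Theta$ be a finite family of reals, possibly empty, and let $H\ge1$. The \emph{generators of level $l$} are the products of a member of $\Theta$ with a monomial of degree at most $l$ in those entries. Let $\Sigma_l$ be the set of their integer combinations with coefficients bounded by $HC_0^l$. For a large power of two $a$, put
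\[
U_l(Q):=\Sigma_l^d+\{\xi:|\xi|_\infty\le a^{l+1}/\ell(Q)\}.
\]
These sets grow as $Q$ shrinks. If $C_0$ is large, then each of our linear maps raises the level $l$ by at most one, and so does each sum of boundedly many terms.

A \emph{list} of size $M$ assigns to every $Q\subset Q_1$ a set $\Xi_Q\subset\R^d$ of at most $M$ points, which grows as $Q$ shrinks. Given $M$, let $l_*/10$ be the least power of two exceeding $n\log_2M$, and put $l^*=l_*+20$. We assume that
\[
a\ge(M\,\#\Sigma_{l^*})^{10dn}.
\]
We also assume that there is $\Upsilon\ge a^{l^*+1}$ such that each $\lambda\in\Sigma_{l^*}$ is either \emph{slow} or \emph{fast}. Slow means $|\lambda|\le1/(\Upsilon\ell)$ at all scales $\ell$ considered, and fast means $|\lambda|\ge\Upsilon/\ell$ at all of them. A vector is slow if all its coordinates are. For $\Theta=\emptyset$ this assumption is trivial.

For $\omega\in\Omega_Q:=\Xi_Q+U_0(Q)$, let
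\[
\kappa_l(\omega):=\lfloor\log_2\#(\Xi_Q\cap(\omega+U_l(Q)))\rfloor.
\]
We say that $\omega$ has \emph{type} $(l,\kappa)$ at $Q$ if $\kappa_l(\omega)=\kappa_{l+10}(\omega)=\kappa$.

\begin{lemma}\label{patterns}
There is a set of at most $\exp(C(\log\log M)^2)$ patterns, each specifying $l<l_*$ and $\kappa^1,\dots,\kappa^n$, with the following property. Every $\Omega_Q^n$ is a disjoint union of product sets, one for each pattern, whose $j$-th factors consist of points of type $(l,\kappa^j)$.
\end{lemma}
\begin{proof}
The integer valued function $s\mapsto\sum_j\kappa_{10s}(\omega_j)$ is nondecreasing. Its increment on $[0,l_*/10]$ is less than the length of that interval. Bisect repeatedly, each time keeping the first half that has this property. We end with a unit interval of increment zero. The pattern records the $O(\log\log M)$ values $\kappa_{10s}(\omega_j)$ that were consulted.
\end{proof}

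\paragraph{Trees.}
Fix a type $(l,\kappa)$, and visit the cubes from the top down. A \emph{tree} $b$ has a frequency $\xi_b$ and a top $Q_b$. Suppose some $\omega$ has this type at $Q$, and no tree with $Q_b\supset Q$ has $\xi_b\in\omega+U_{l+9}(Q)$. Then create a tree with $(\xi_b,Q_b)=(\omega,Q)$, and repeat.

Trees with intersecting tops have disjoint sets $\Xi_b:=\Xi_{Q_b}\cap(\xi_b+U_l(Q_b))$, each with at least $2^\kappa$ points. So the tops have overlap at most $M$. Call $b$ \emph{active} at $Q\subset Q_b$ if
\begin{equation}\label{sep}
\xi_{b'}-\xi_b\notin U_{l+8}(Q)\qquad\text{for all }b'\ne b\text{ with }Q_{b'}\supset Q.
\end{equation}
The active cubes form a region in $Q_b$.

Let $\omega$ have type $(l,\kappa)$ at $Q$. Then $\omega+U_{l+10}(Q)$ contains fewer than $2^{\kappa+1}$ points of $\Xi_Q$. So exactly one $b$ with $Q_b\supset Q$ has $\xi_b\in\omega+U_{l+9}(Q)$, and $\Xi_b$ must meet $\omega+U_l(Q)$. It follows that $\omega\in\xi_b+U_{l+1}(Q)$ and that $b$ is active at $Q$. We \emph{assign} $\omega$ to $b$.

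Let $\Sigma'\subset\Sigma_{l+1}^d$ be a maximal set in which no two points have a slow difference, and let $\rho=a^{l+2}$. Each $\omega$ assigned to $b$ satisfies $|\omega-\zeta|_\infty\le2\rho/\ell$ for some $\zeta\in\xi_b+\Sigma'$. Given a family $(g_Q)$ and an active cube $Q$, put
\[
c_b(Q):=\sum_{\zeta\in\xi_b+\Sigma'}|\av{g_Qe_{-\zeta}}_Q|^2.
\]
Let $d_b(Q)$ be the sum, over the same $\zeta$, of the right side of \eqref{lac} for $g_Q$. At inactive cubes put $d_b(Q)=0$.

\begin{lemma}\label{major}
Let $(g_Q)$ be $\tau$-layered with mass $\mu\le\sqrt a/\tau$. There are functions $Z_{I,b}\ge0$, constant on the leaves of $\cT_I$, with the following properties. On a leaf $F$,
\begin{equation}\label{Z}
Z_{I,b}=C\tau\,\mu_b(\R^d)+\tau a^{-1}\|g_I\|_F^2\,1_{F\subset Q_b},
\end{equation}
where the $\mu_b$ are positive measures on $\xi_b+U_{l+7}(\widehat F)$. Their sum is at most the spectral measure $\mu_F:=|F|^{-1}|\widehat{g_I1_F}|^2$, which has mass $\|g_I\|_F^2$.

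Add a layer $Z_{0,b}=a^{-1}1_{Q_b}$ whose region contains all cubes, and put
\[
z_b(Q):=\sum_{I:\,Q\in\cT_I}\av{Z_{I,b}}_Q.
\]
Then each $z_b$ is a nonnegative supermartingale, $\sum_bz_b(Q_1)\lesssim\tau\mu+M/a$, and $c_b\le z_b$ at active cubes. For $x$ outside a set of measure $O(a^{-1/2}|Q_1|)$, for all $b$ and all active $Q\ni x$,
\begin{equation}\label{path}
a^{-1}\le z_b(Q)\le a,\qquad\sum_{P\ni x}\frac{d_b(P)}{z_b(P)}\le\log^Ca.
\end{equation}
\end{lemma}
\begin{proof}
Fix a layer $g=g_I$, and let $2^J=\rho a^2$. For each $b$ with $Q_b\in\cT_I$, consider the region of active cubes that belong to $\cT_I$. For each leaf $P$ of this region put
\[
\Phi_{b,P}=\sum_{\zeta\in\xi_b+\Sigma'}1_Pe_\zeta\,\mathbb E_J(ge_{-\zeta}),\qquad m_{b,P}=\int g\overline{\Phi_{b,P}}\ge0,
\]
where $\mathbb E_J$ is taken relative to $P$.

Take any collection of pairs $(b,P)$. Let $\Phi$ and $m$ be the corresponding sums, and let $O$ be the union of the $P$. By \eqref{sep} and \eqref{orth}, $\|\Phi\|_2^2\lesssim m$. For a leaf $F$ of $\cT_I$, let $V_F$ be the union of the sets $\xi_b+U_{l+7}(\widehat F)$ over the pairs with $P\supset F$.

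On $F$, the function $\Phi$ is a sum of at most $\sqrt a$ modulated step functions, with steps of side at least $2^{-J}\ell(F)$. Each of them has a fraction $O(a^{-2})$ of its spectral mass outside $V_F$. Applying Plancherel's theorem on each $F$ to $m=\int g\overline\Phi$, we obtain
\[
m\le C\sum_F|F|\,\mu_F(V_F)+a^{-1}\int_O|g|^2.
\]
So the demands $(m_{b,P}-a^{-1}\int_P|g|^2)_+$ satisfy Hall's condition for the supplies $C|F|\mu_F$. Here the pair $(b,P)$ may draw on the leaves $F\subset P$, at frequencies in $\xi_b+U_{l+7}(\widehat F)$. The max-flow min-cut theorem gives measures $\mu_b$ for which \eqref{Z} satisfies $\int_PZ_{I,b}\ge\tau m_{b,P}$.

Jensen's inequality and Cauchy--Schwarz over the layers now give $c_b\le z_b$. They also give, for active $Q$,
\[
\sum_{P\subset Q}|P|d_b(P)\lesssim J|Q|z_b(Q).
\]
Indeed, the terms of \eqref{lac} with $s<J$ are handled by orthogonality of martingale differences. Those with $s\ge J$ are absorbed by the last term of \eqref{Z}.

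Hence, on the cubes where $z_b\sim2^u$, the sequence $d_b/z_b$ has Carleson norm $O(J)$. The upper bound $z_b\le a$ follows from the maximal inequality for $\sum_bz_b$. The John--Nirenberg inequality then gives \eqref{path}, since there are $O(\log a)$ values of $u$ and $\sum_b|Q_b|\le M|Q_1|$.
\end{proof}

\section{Counting Vector Trees}\label{S6}
Fix a pattern, and layered families $(g_{j,Q})$ for $j\in[n]$. For each $j$, construct the trees of type $(l,\kappa^j)$ and their majorants.

\begin{definition}
A tuple $\bb=(b_1,\dots,b_n)$ is a vector tree at $Q$ if every $b_j$ is active at $Q$ and $\xi_\bb:=(\xi_{b_j})_j\in\Gamma+U_{l+2}(Q)^n$. For $w\in(0,\infty)^n$, let $\cG_w(x)$ consist of the $\bb$ that are vector trees at some $Q\ni x$ with $z_{b_j}(Q)\ge w_j$ for all $j$. Let $Q_\bb$ be the largest such cube.
\end{definition}

If $\omega\in\Gamma+U_0(Q)^n$ and each $\omega_j$ is assigned to $b_j$, then $\bb$ is a vector tree at $Q$.

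We use the following lemma of Katz and Tao \cite{KT}. Let $h_1,\dots,h_{L-1}$ be maps on a finite set $\cG$, where $h_\nu$ takes at most $n_\nu$ values. Then there are at least $(\#\cG)^L/\prod n_\nu$ sequences with $h_\nu(\bb^\nu)=h_\nu(\bb^{\nu+1})$ for all $\nu$. Repeating elements gives the same statement with weights.

\begin{lemma}\label{inj}
For any chain, a glued sequence in $\cG_w(x)$ is determined by its slots. If all its cubes contain $Q$, then $\sum c_\sigma\xi_{b_\sigma}\in U_{l+3}(Q)$. If the $j$-th entries in $\cG_w(x)$ take at most $N_j$ values, then $\#\cG_w(x)\le\prod N_j^{\gamma_j}$.
\end{lemma}
\begin{proof}
Suppose two glued sequences have the same slots but are different. Let $Q$ be the smallest cube attached to a term at which they differ. The differences of their frequencies lie in $\Gamma+U_{l+3}(Q)^n$, are glued, and have zero slots. By the chain property, these differences are fixed linear functions of their classes modulo $\Gamma$. So they lie in $U_{l+4}(Q)^n$. At the term to which $Q$ is attached, this contradicts \eqref{sep}.

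Similarly, by \eqref{rel}, the sum $\sum c_\sigma\xi_\sigma$ for a glued sequence is a linear function of its classes modulo $\Gamma$. This gives the second claim. The third follows from the first and the Katz--Tao lemma.
\end{proof}

For $i\in A$ we want to replace the total mass by a smaller additive energy. Suppose that we have positive measures $\nu_Q$ on $\R^d$, of mass between $1$ and $2$, whose Fourier transforms $\Psi_Q$ satisfy
\begin{equation}\label{Psi}
0<\Psi_Q\le\Psi_P\quad(P\subset Q),\qquad\Psi_Q(\xi+u)\sim\Psi_Q(\xi)\quad(u\in U_{l^*}(Q)).
\end{equation}
For a sequence $z=(z_b)$, put
\[
[z]_Q:=\max_c\Big\|\sum_bz_be_{c\xi_b}\Big\|_{L^{2n}(\nu_Q)},
\]
where $c$ runs over the invertible matrices in \eqref{rel}. For nonnegative $z$, expanding the power shows that $[z]_Q$ increases with $z$ and as $Q$ shrinks.

For $i\in A$ let $\mathcal E_i(x)=\sum_I[Z_I(x)]_{\widehat F}$, where $F$ is the leaf of $\cT_I$ containing $x$. Then $[z(Q)]_Q\le\av{\mathcal E_i}_Q$. Put $E_i=\av{\mathcal E_i}_{Q_1}$ for $i\in A$, and $E_j=\sum_bz_b(Q_1)$ for $j\notin A$.

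\begin{proposition}\label{count}
Let $\lambda\ge1$. Outside a set of measure $O(|Q_1|/\lambda)$,
\[
\#\cG_w(x)\lesssim\lambda^C\prod_j(E_j/w_j)^{1/2}.
\]
\end{proposition}
\begin{proof}
Put $N_j=\lambda E_j/w_j$. For $j\notin A$, call $b$ \emph{marked} at $Q$ if $z_b\ge w_j$ at some cube containing $Q$. Let $\cT$ be the largest region on which at most $N_j$ trees are marked for each $j\notin A$, and on which $\av{\mathcal E_i}_Q\le\lambda E_i$ for each $i\in A$. By the maximal inequality, we may restrict to vector trees with $Q_\bb\in\cT$.

\medskip\noindent\emph{Claim.} Fix $P\in\cT$, $\eta\in\R^d$, and invertible matrices $c_i$ from \eqref{rel}. For $x\in P$, count the tuples $(b_i)_{i\in A}$ for which some $Q\in\cT$ with $x\in Q\subset P$ has
\[
z_{b_i}(Q)\ge w_i\quad(i\in A),\qquad\eta+\sum_ic_i\xi_{b_i}\in U_{l+3}(Q).
\]
The average of this count over $P$ is $O(\prod_{i\in A}N_i)$.
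\medskip

To prove the claim, give each tree $b$ of each index $i\in A$ a switch, initially off. It turns on when $z_b\ge w_i$, and off when $z_b\le w_i/2$. Put $u_b=z_b$ when it is off, and $u_b=\max(z_b,2z_b-w_i/2)$ when it is on. Let $s_i=(\lambda E_i)^{-1}\sum_bu_be_{c_i\xi_b}$, and
\[
\mathcal B:=\int\Big(\operatorname{Re}\big(e_\eta\prod_is_i\big)+C\big(1+\sum_i|s_i|^2\big)^n\Big)\,d\nu_Q.
\]
For large $C$ the integrand is convex in $(s_i)$. Also, $\mathcal B$ is a polynomial in $(u_b)$ with nonnegative coefficients, which increase as $Q$ shrinks. Since $u\le2z$, we have $0\le\mathcal B\lesssim1$.

Update the switches at $P$. Then pass from a cube to a random child in four steps, stopping after the first if the child is not in $\cT$.
\begin{enumerate}
\item Update the averages $\av{Z_{I,b}}$. By convexity and monotonicity, $\mathcal B$ does not decrease on average.
\item Drop the layers of which the child is a leaf. By H\"older's inequality, the total loss from this step along the path to $x$ is $O(\sum_i\mathcal E_i(x)/(\lambda E_i))$. Its average over $P$ is $O(1)$.
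\item Update the switches. Turning off does not change $u_b$. Turning on raises it by at least $w_i/2$.
\item Replace $\nu_Q$ by the measure of the child.
\end{enumerate}
So the expected total gain in steps 3 and 4 is $O(1)$.

Now take a counted tuple, and consider the last moment at or before $Q$ at which one of its switches turned on. From then until $Q$, all its switches are on and $u_{b_i}\ge w_i/2$. In this period its monomial in the first term of $\mathcal B$ gains, in steps 3 and 4, at least
\[
\Psi_Q\Big(\eta+\sum_ic_i\xi_{b_i}\Big)\prod_i\frac{w_i}{2\lambda E_i}\gtrsim\prod_iN_i^{-1}.
\]
This proves the claim.

\medskip\noindent\emph{Case (i).} Choose $B\subset[n]\setminus A$ with $\#B=\lceil k\rceil$. Lemma \ref{inj} gives $\#\cG_w\le\prod_{j\in B}N_j$. All slots of the chain $[n]\setminus B$ are redundant. Fix the trees in its slots outside $A$; this fixes $\eta$. Apply the claim on the maximal cubes $P\in\cT$ at which these trees are all marked. Summing over the choices shows that $\#\cG_w$ has average $O(\prod_{j\notin B}N_j)$. Now use Chebyshev's inequality and take the geometric mean of the two bounds.

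\medskip\noindent\emph{Case (ii).} Choose the chain $B_1,\{j\},B_2$ with $A\subset B_1$. By Cauchy--Schwarz, $(\#\cG_w)^2$ is at most $2N_j$ times the number of glued pairs with $Q_{\bb^1}\subset Q_{\bb^2}$. For such a pair, all slots outside $A$ are marked at $Q_{\bb^1}$, and the relation of Lemma \ref{inj} holds there. As before, the claim bounds the average number of pairs by $C\prod_{j'\ne j}N_{j'}$.

\medskip\noindent\emph{Case (iii).} Take a chain from Lemma \ref{longchain} whose redundant index is $i\in A$, and in which the other element of $A$, if there is one, has weight $0$. For a layer $I$ of index $i$, let $Y_I(x)$ be the sum of $Z_{I,b_i}(x)$ over the $\bb\in\cG_w(x)$ with $Q_\bb\in\cT_I$. These cubes all contain $\widehat F$, where $F\ni x$ is the leaf of $\cT_I$.

Apply the weighted Katz--Tao lemma, and fix the slots of indices other than $i$. By Lemma \ref{inj} and \eqref{Psi}, the remaining sum is at most a constant times
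\[
\sum_{b^1,\dots,b^L}\Psi_{\widehat F}\Big(\eta+\sum_\nu c_\nu\xi_{b^\nu}\Big)\prod_\nu Z_{I,b^\nu}\lesssim[Z_I]_{\widehat F}^L.
\]
The last step is H\"older's inequality, using $L\le2n$. Hence $Y_I\lesssim[Z_I]_{\widehat F}\prod_{j\ne i}N_j^{\gamma_j}$. Since $\int z_{b_i}(Q_\bb)1_{Q_\bb}=\sum_{I:\,Q_\bb\in\cT_I}\int_{Q_\bb}Z_{I,b_i}$, we get
\[
w_i\av{\#\cG_w}_{Q_1}\le\sum_I\av{Y_I}_{Q_1}\lesssim E_i\prod_{j\ne i}N_j^{\gamma_j}.
\]
So $\#\cG_w$ has average $O(\prod_jN_j^{\gamma_j})$. Lemma \ref{inj} gives the same bound for chains that avoid $A$.

Since $\#A\le2$, we can average two such chains to get weight $\frac12$ on $A$. Averaging over the permutations of $[n]\setminus A$ then gives weights below $\frac12$ elsewhere. This suffices, because $N_j\ge1$ for $j\notin A$ whenever $\cG_w$ is nonempty.
\end{proof}

\section{Boundedness of the Singular Integrals}\label{S7}
We first show that polynomially many frequencies suffice.

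\begin{proposition}\label{tail}
Let $t\ge\tau$ be large, and let $(g_{j,Q})$ be $\tau$-layered families of mass at most $t$. Put
\[
\mathcal I_Q(\omega):=|\Lambda_Q(\Pi_{\omega_1}g_{1,Q},\dots,\Pi_{\omega_n}g_{n,Q})|.
\]
There is a list of size $t^C$ such that, for $x$ outside a set of measure $|Q_1|/t$,
\[
\sum_{Q\ni x}\int\mathcal I_Q\le t^C,\qquad\sum_{Q\ni x}\int_{O_Q^c}\mathcal I_Q\le t^{-1}.
\]
Here $O_Q$ is the set where $\dist(\omega,\Gamma)$ and all the $\dist(\omega_j,\Xi_Q)$ are at most $t^C/\ell$.
\end{proposition}
\begin{proof}
Write $S_j=S(g_{j,Q},\omega_j)$. Let $\sigma(\omega)$ be the minimum of $(1+\ell\dist(\omega,\Gamma))^{-1}$ and the third smallest $S_j$. Fix an integer $h\ge\log_2t$.

Build a list from the top down. Add $\zeta$ at $Q$ if some $|\av{g_{j,Q}e_{-\zeta}}_Q|$ exceeds $2^{-2h}$ and $\zeta$ has distance at least $2^{20h}/\ell$ from the list. Stop adding at size $2^{10h}$. By the dual of \eqref{orth}, applied to each layer, the cubes of the added points have total measure $O(2^{4h}\tau t|Q_1|)$. So, off a set of relative measure $O(2^{-h})$, the size limit is not reached and $\|g_{j,Q}\|_Q\le2^{2h}$.

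Off this set, $S_j>2^{-h}$ forces $\omega_j$ to be within $2^{Ch}/\ell$ of the list. Any $n-2$ components determine a point of $\Gamma$ linearly. Enlarge the list by its images under fixed extensions of these linear maps. It then has size $2^{Ch}$, and $\sigma(\omega)>2^{-h}$ forces every $\omega_j$ to be within $2^{Ch}/\ell$ of it.

Apply Section \ref{S5} with $\Theta=\emptyset$ and $a=2^{C'h}$. Fix a pattern, and let $\omega$ with $\sigma(\omega)>2^{-h}$ be assigned to the vector tree $\bb$. Split $g_{j,Q}$ into $\av{g_{j,Q}e_{-\xi_{b_j}}}_Qe_{\xi_{b_j}}$ and a remainder, and let $S_j'$ be the value of $S(\cdot,\omega_j)$ on the remainder. If $S_j'>S_j$, treat all of $g_{j,Q}$ as the remainder instead.

For the terms with at least two remainders, use \eqref{decay}. For the other terms, use the geometric mean of \eqref{decay} and \eqref{cancel}. By \eqref{Sfacts} this gives
\[
\mathcal I_Q\lesssim(1+\ell\dist(\omega,\Gamma))^{-D-2}\Big(\sum_{i<j}S_i'S_j'\prod_{s\ne i,j}S_s+\mathfrak g_Q(\xi_\bb)^{1/2}\prod_sS_s\Big).
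\]
Each product contains one of the three smallest $S_s$. Put $c=1-2\gamma_*$. Multiplying by $\sigma^{-c}$ therefore costs at most one power of the weight and changes at most one factor $S_s$ into $S_s^{2\gamma_*}$.

Integrate over the $\omega$ assigned to $\bb$, using \eqref{BLf}. By \eqref{lac}, we have $\int S_j'^2\lesssim d_{b_j}$ and $\int S_j^2\lesssim c_{b_j}+d_{b_j}$ there. Then sum over $Q\ni x$, using \eqref{path} and $\sum_Q\mathfrak g_Q(\xi_\bb)^{1/2}\lesssim1$. The contribution of the pattern to $\sum_Q\int_{\sigma>2^{-h}}\mathcal I_Q\sigma^{-c}$ is at most
\[
h^C\sum_w\#\cG_w(x)\prod_j\big(w_j^{1/2}+w_j^{\gamma_*}\big),
\]
where the $w_j$ are dyadic numbers in $[a^{-1},a]$.

Off a set of relative measure $O(2^{-\varepsilon h/2})$, the maximal inequality lets us take $N_j=2^{\varepsilon h}t^2/w_j$ in Lemma \ref{inj}, for all patterns and all $w$. Then $\#\cG_w\le\prod N_j^{\gamma_*}$, and $\cG_w$ is empty unless every $N_j\ge1$. For small $\varepsilon$ we conclude that
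\[
\sum_{Q\ni x}\int_{\sigma>2^{-h}}\mathcal I_Q\,\sigma^{-c}\lesssim t^C2^{ch/2}.
\]
So the set $\{2^{-h}<\sigma\le2^{1-h}\}$ contributes $O(t^C2^{-ch/2})$ to $\sum_Q\int\mathcal I_Q$. Sum over $h>h_0$, where $h_0$ is a large multiple of $\log t$, and use the list for $h_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
All constants denoted by $C$ are independent of $C_1$, except inside $\lessapprox$. We take $R$ so large that $\tau\le e^R$ in Lemma \ref{layers}. Then Proposition \ref{tail} gives, for bounded functions $\varphi_j$ and any $P\subset Q_0$, the crude bound
\begin{equation}\label{crude}
\med_P|\Lambda_Q(\varphi_1f_{1,Q},\dots,\varphi_nf_{n,Q})|\le e^{CR}\prod_j\|\varphi_j\|_{L^\infty(P)}.
\end{equation}

\paragraph{Step 1: Parameters and scales.}
Let $\theta_\nu$ be all the frequencies of the cells $\cC_i$, and let $\Theta$ be the family of their coordinates. Choose, in this order,
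\[
H=\lceil e^{3R}\rceil,\qquad t=e^{R^3},\qquad M=t^C,\qquad l^*,\qquad a,\qquad\Upsilon=a^{Cl^*},
\]
with $l^*$ and the least admissible $a$ as in Section \ref{S5}. Then $\log\Upsilon$ and the number of generators of level $l^*$ are at most $R^C$.

A set $\{\sum_{i\le r}n_i\vartheta_i:n_i\in\mathbb Z,\ |n_i|\le H'\}$ in a normed space meets only $O(r\log(2rH'))$ dyadic annuli. Indeed, $J$ of its elements with norms separated by factors of $4$ have $2^J$ distinct subset sums, so $2^J\le(2JH'+1)^r$. Hence, after discarding $R^C$ scales, the others form at most $R^C$ intervals on each of which every element of $\Sigma_{l^*}$ is slow or fast.

Let $\vartheta$ be the vector of generators of level $l^*$, and put
\[
\Psi_Q(\xi)=\prod_{s=1}^d\sum_{\mathbf n}\exp\Big(-\frac{|\mathbf n|_1+\ell\,|\xi_s-\mathbf n\cdot\vartheta|}\Upsilon\Big),
\]
where $\mathbf n$ runs over integer vectors. This satisfies \eqref{Psi}. It is the Fourier transform of a product of Poisson kernels, which is bounded by $e^{R^C}\ell^{-d}$. Since $1\le\Psi_Q(0)\le e^{R^C}$, we can subdivide into $R^C$ intervals on which $\Psi_Q(0)$ varies by a factor of at most $2$. On each of them, normalize $\Psi_Q$ to get the measures $\nu_Q$ of Section \ref{S6}.

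The discarded scales are controlled by $|\Lambda_Q|\lesssim\Phi_Q$, which follows from \eqref{BLx}. By Lemma \ref{med} and the maximal inequality, it now suffices to restrict to one interval of scales and to prove the bound $\lessapprox\Phi_{Q_1}$ for the median on each cube $Q_1$ in it.

\paragraph{Step 2: Extremal windows.}
Put
\[
\chi(x)=\prod_\nu\cos^{2H}(\pi\theta_\nu\cdot x),\qquad\cW(x)=\prod_{i\in A}\chi(x_i).
\]
The Fourier coefficients of $\cW$ are nonnegative and have sum $1$. There are at most $e^{CR^2}$ of them, at frequencies in $\Sigma_0^{dn}$.

For a trigonometric polynomial on $X$, let $\mathbb M$ be the sum of its coefficients at slow frequencies, in a fixed orthonormal basis of $X$. Call a trigonometric polynomial on $\R^d$ \emph{admissible} if its frequencies lie in $\Sigma_{l_*+5}^d$, no two of them have a slow difference, and its coefficients have $\ell^2$ norm $1$. Choose admissible $\beta_1,\dots,\beta_n$ to maximize
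\[
\cN:=\Big|\mathbb M\Big(\cW(x)\prod_j\beta_j(x_j)\Big)\Big|.
\]
Comparison with constants gives $\cN\ge e^{-CR^2}$.

On cubes of side at least $\ell/\sqrt\Upsilon$, characters with a fast coordinate have average $O(\Upsilon^{-1/2})$. Slow characters are $1+O(\Upsilon^{-1})$ within distance $O(\ell(Q_1))$ of the origin. In particular, $\beta_{j,y}:=\beta_j(\cdot-y_j)$ satisfies $\|\beta_{j,y}\|_Q^2\le2$ for $y\in X\cap Q_1^n$. For such $y$, let $\Lambda^y_Q$ be $\Lambda_Q$ with the extra factor $\cW(x-y)$ in the integrand.

Suppose that $l<l_*$ and $\xi\in\Gamma+U_{l+2}(Q)^n$. Suppose also that $u_j=e_{\xi_j}\sum_{\lambda\in\Sigma'}h_{j,\lambda}e_\lambda$ on $\frac12Q$, where
\[
\sum_\lambda\|h_{j,\lambda}\|_Q^2\le s_j^2,\qquad|h_{j,\lambda}|+\ell|\nabla h_{j,\lambda}|\le a^{(d+1)l^*}s_j.
\]
We claim that
\begin{equation}\label{freeze}
|\Lambda^y_Q(u)|\lesssim\cN\prod_js_j.
\end{equation}
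The component of $\xi$ in $\Gamma$ is invisible on $X$. Absorb its component in $\Sigma_{l+2}^{dn}$ into the frequencies, and the rest into the amplitudes $h_{j,\lambda}$. Divide $X$ into cubes of side $\ell/\sqrt\Upsilon$, and freeze the kernel and the amplitudes on each. By the definition of $\cN$, the average over a small cube is then at most
\[
\cN\prod_j\Big(\sum_\lambda|h_{j,\lambda}(x_j)|^2\Big)^{1/2},
\]
up to errors that are $O(\cN\prod s_j)$ by the choice of $\Upsilon$. Now \eqref{BLx} with all $\alpha_j=\frac12$ gives \eqref{freeze}.

\paragraph{Step 3: The estimate for one window.}
Let $g_{j,Q}=\beta_{j,y}f_{j,Q}$. We show that, for every cube $P\subset Q_1$,
\begin{equation}\label{window}
\med_P|\Lambda_Q^y(g_{1,Q},\dots,g_{n,Q})|\lessapprox\cN\prod_{i\in A}v_i^{1/2}\prod_j\av{|f_j||\beta_{j,y}|^2+e^{-R}}_P^{1/2}.
\end{equation}
We use Lemma \ref{layers} and Sections \ref{S5} and \ref{S6} with $P$ as the top cube.

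Expand $\cW$ into characters, and apply Proposition \ref{tail} to each of the resulting modulated families. Shift the lists back and take their union. This is a list of size at most $M$. Off a small set, the frequencies outside $\Omega_Q^n\cap(\Gamma+U_0(Q)^n)$ contribute at most $1/t$ in total, which is negligible. So it remains to fix a pattern and to estimate
\begin{equation}\label{treesum}
\sum_{Q\ni x}\ \sum_{\bb\text{ a vector tree at }Q}|\Lambda^y_Q(u_{b_1},\dots,u_{b_n})|.
\end{equation}
Here $u_{b_j}$ is the integral of $\Pi_\omega g_{j,Q}$ over the points of the $j$-th factor of the pattern that are assigned to $b_j$.

Split this integral according to the nearby point $\zeta\in\xi_{b_j}+\Sigma'$. In each part, separate $\av{g_{j,Q}e_{-\zeta}}_Qe_\zeta$ from $g_{j,Q}$. This writes $u_{b_j}$ as a main part with constant amplitudes plus a remainder. By \eqref{Sfacts} and \eqref{lac}, both satisfy the hypotheses of \eqref{freeze}, with $s_j^2\lesssim c_{b_j}$ and $s_j^2\lesssim d_{b_j}$ respectively.

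Fix $\bb$. The terms with at least two remainders are summed over $Q$ by \eqref{freeze} and \eqref{path}. For the other terms, call a scale \emph{critical} if
\[
\ell\,|\xi_\bb+\lambda|_j\in[\Upsilon^{-1},\Upsilon]\qquad\text{for some $j$ and some }\lambda\in\Sigma_{l+2}^{dn}.
\]
By Step 1 there are at most $R^C$ critical scales, and at these we use \eqref{freeze}. At the remaining scales we expand $\cW$ and the main parts into characters and use \eqref{cancel}. The resulting factors $\mathfrak g_Q$ have total sum $O(a/\Upsilon)=O(\cN)$. Thus $\bb$ contributes at most
\[
R^C\cN\max_Q\prod_jz_{b_j}(Q)^{1/2},
\]
where the maximum is over the cubes $Q\ni x$ at which $\bb$ is a vector tree.

It follows that \eqref{treesum} is at most $R^C\cN\sum_w\#\cG_w(x)\prod w_j^{1/2}$, with dyadic $w_j\in[a^{-1},a]$. By Proposition \ref{count}, this is $\lessapprox\cN\prod E_j^{1/2}$ for all patterns at once, off a small set.

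For $j\notin A$, Lemma \ref{major} gives $E_j\lesssim\av{|f_j||\beta_{j,y}|^2+e^{-R}}_P$.

For $i\in A$, let $f_I$ be a layer of $(f_{i,Q})$ and let $F$ be one of its leaves. Expand $[Z_I]_{\widehat F}^{2n}$. By \eqref{Psi}, we may replace the mass $\mu_b(\R^d)$ at $\xi_b$ in \eqref{Z} by the measure $\mu_b$ itself. Hence
\[
[Z_I]_{\widehat F}\lesssim\tau\max_c\|\widehat{\mu_F}(c^T\cdot)\|_{L^{2n}(\nu_{\widehat F})}+\tau Ma^{-1}\|f_I\beta_{i,y}\|_F^2.
\]
Take an integer $p\sim R^C$ so large that $\nu_{\widehat F}$ has density at most $e^p/|F|$, and that $W:=|\beta_{i,y}|^2+e^{-R}$ lies between $e^{-p}$ and $e^p$. Only now fix $C_1$, so that $R'\ge p^{20}$.

The function $\widehat{\mu_F}$ is the normalized autocorrelation of $f_I\beta_{i,y}1_F$. By H\"older's inequality, its $L^{2n}(\nu_{\widehat F})$ norm is at most a constant times its normalized $L^p$ norm. Lemma \ref{KM}, applied on $\widehat F$ to $|f_I|1_F$, therefore gives $[Z_I]_{\widehat F}\lesssim\tau v_i\av{|f_I|W}_F$. Summing over the layers,
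\[
E_i\lesssim\tau^2v_i\av{|f_i||\beta_{i,y}|^2+e^{-R}}_P.
\]
This proves \eqref{window}.

\paragraph{Step 4: Averaging the windows.}
Let $\mathbb E_y$ be the average over $X\cap Q_1^n$. For $x\in X\cap Q_1^n$, the quantity
\[
\mathbb E_y\,\cW(x-y)\prod_j\beta_j(x_j-y_j)
\]
is a constant of modulus $\cN$ plus an error. It is here that we need the kernel to be supported on $X$. The error is a sum of products $\prod\varphi_j(x_j)$ with $\sum\prod\|\varphi_j\|_{L^\infty(Q_1)}\lesssim a\Upsilon^{-1/2}$. For characters that are not slow, this comes from the average in $y$. For a slow character, project its frequency onto $X$ and telescope the product over $j$. By \eqref{crude}, the error is negligible, even after division by $\cN$.

If $y_i\notin\cC_i^+$ for some $i\in A$, then $\chi(\cdot-y_i)\le\exp(-e^R)$ on the support of $f_i$. Such $y$ are also negligible, by \eqref{crude}.

For the other $y$ we use \eqref{window}. Let $\varrho_j(x,y_j)$ be the maximum of $\av{|f_j||\beta_{j,y}|^2+e^{-R}}_P$ over $P\ni x$. Since $e^{-R}\le\varrho_j\le3$, the weak type $(1,1)$ inequality and Fubini's theorem show that
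\[
\av{\varrho_j(x,\cdot)}_{Q_1}\lesssim R\,\av{|f_j|+e^{-R}}_{Q_1}
\]
for $x$ off a small set. For such $x$, \eqref{BLx} gives
\[
\mathbb E_y\prod_{i\in A}v_i^{1/2}1_{\cC_i^+}(y_i)\prod_j\varrho_j^{1/2}
\lesssim\prod_{i\in A}\av{v_i1_{\cC_i^+}}_{Q_1}^{1/2}\av{\varrho_i}_{Q_1}^{1/2}\prod_{j\notin A}\av{\varrho_j}_{Q_1}^{1-\alpha_j}\lessapprox\Phi_{Q_1}.
\]
Here we used Cauchy--Schwarz for $i\in A$, and $\alpha_j\ge\frac12$ together with $\varrho_j\le3$ for $j\notin A$. Lemma \ref{med} completes the proof of Proposition \ref{core}, and hence of Theorem \ref{thm}.
\end{proof}

\section{Sharpness of the Range}\label{S8}
The construction below is in the spirit of Christ's example with irrational slopes \cite{Chr}.

\begin{proof}[Proof of Proposition \ref{sharp}]
If $m\le d$, then generically $\Gamma'=0$ and there is nothing to prove. Otherwise $\dim\Gamma'=m-d$, and the choice $V=\Gamma'$ gives the last assertion.

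Let $\mathbb K$ be the countable field of reals that are algebraic over the entries of the orthogonal projection onto $\Gamma'$. Drop the last component, and so regard $\Gamma'\subset\Gamma$ as subspaces of $\R^{d(n-1)}$. Given $\Gamma'$, the quotient $\Gamma/\Gamma'$ is a generic $d$-plane in a space of dimension $D>d$. So, generically, every $\mathbb K$-point of $\Gamma$ lies in $\Gamma'$. By the Tarski--Seidenberg theorem we may assume that $V$ is defined over $\mathbb K$.

Choose $\mathbb K$-bases of the spaces $V_j=\pi_jV$. Choose also $\mathbb K$-vectors $u_1,\dots,u_s$ that form a basis of $\bigoplus V_j$ modulo $\Gamma'$. Then $s\le\sum\dim V_j-\dim V$. Modulo $\Gamma'$, each basis vector of each $V_j$ is a combination of the $u_\nu$. Let $\mathcal M_h$ be the additive group generated by the monomials of degree at most $h$ in the coefficients that occur. Its rank $r_h$ grows polynomially, so $\liminf r_{h+1}/r_h=1$.

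Let $f_j$ be the indicator function of the set of $x$ in a large fixed ball such that $\|N\mu v\cdot x\|<\rho$ for all basis elements $\mu$ of $\mathcal M_h$ and $v$ of $V_j$. By Weyl's criterion, $\|f_j\|_{p_j}\lesssim\rho^{r_h\dim V_j/p_j}$ for large $N$.

For bounded $x\in X$, we have $\prod_{j<n}f_j(x_j)=1$ as soon as $\|N\mu u_\nu\cdot x\|<c_h\rho$ for all $\nu$ and all basis elements $\mu$ of $\mathcal M_{h+1}$. These $sr_{h+1}$ frequencies are rationally independent on $X_n$, because a relation would give a $\mathbb K$-point of $\Gamma\setminus\Gamma'$. So, for a Gaussian kernel,
\[
\liminf_{N\to\infty}T_{\mathfrak m}(f_1,\dots,f_{n-1})\gtrsim\rho^{sr_{h+1}}\qquad\text{on the unit ball}.
\]
Since the kernel is positive, \eqref{main} applies to these $f_j$. Fatou's lemma and $\rho\to0$ give $sr_{h+1}\ge r_h\sum\dim V_j/p_j$. Now let $h\to\infty$ along a suitable sequence.
\end{proof}

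\section{Final Remarks}\label{S9}
\begin{enumerate}
\item One expects Theorem \ref{thm} to hold for every $\alpha\in\cP$. We have proved this when $d\le2$ or $d\mid m$. In the other cases $\cP$ can have vertices with an entry in $(0,\frac12)$, which Step 4 does not handle. In case (iii) we also do not treat points with more than two zero entries, or $n<24d$.
\item We make no claim on the boundary of the range.
\item Proposition \ref{sharp} concerns generic subspaces. For rational $\Gamma$, single scale operators can be bounded in a larger range, which is related to sum--difference inequalities \cite{Chr,KT}.
\end{enumerate}

\end{document}
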